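\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\ee{\mathbf{e}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vc{\mathbf{c}}

\begin{document}

\title{Higher-dimensional Hadamard matrices of every even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $n\ge 3$ and $v\ge 2$, an $n$-dimensional Hadamard matrix of order~$v$ exists if and only if~$v$ is even. This solves the existence problem for the arrays introduced by Shlichta in the 1970s, which is the higher-dimensional counterpart of the Hadamard conjecture. The essential case is $n=3$. We treat it by explicit constructions from affine planes, Turyn's difference sets, T-sequences, and ordinary Hadamard matrices. As a consequence, three-dimensional symmetric $(v,v^2/2,v^2/4)$ designs of propriety~$3$ exist for every~$v$ divisible by~$8$. We also show that for a fixed order $v\equiv 2\pmod 4$, $v\ge 6$, the smallest attainable propriety grows linearly with the dimension.
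\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional versions of Hadamard matrices and symmetric designs have been the subject of several recent papers \cite{BKRS, BS1, BS2, GF, KPT}. The oldest existence question in the area is the following.

\begin{problem}\label{prob1}
For which $v\ge 2$ is there a $v\times v\times v$ array of signs in which any two parallel layers agree in exactly half of their positions?
\end{problem}

We use the terminology of Bahmanian, Kr\v{c}adinac, Reli\'{c}, and Suda~\cite{BKRS}. An \emph{$n$-dimensional array of order~$v$} is a function on $X^n$, where $|X|=v$. A \emph{subarray} is a restriction in which some coordinates are held constant. Two subarrays are \emph{parallel} if they hold the same coordinates constant, and the constants differ in exactly one of them. The two-dimensional subarrays of a three-dimensional array are its \emph{layers}. We write $\langle A,B\rangle$ for the scalar product of arrays, $J$ for the all-one array, and $[P]$ for the truth value ($1$ or~$0$) of a statement~$P$.

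\begin{definition}
Let $2\le d\le n$. An $n$-dimensional array of order~$v$ over $\{1,-1\}$ is a \emph{Hadamard matrix of propriety~$d$} if any two parallel $(d-1)$-dimensional subarrays are orthogonal. When no propriety is mentioned, $d=n$ is understood. For $n=d=3$ we speak of a \emph{Hadamard cube}.
\end{definition}

These arrays are due to Shlichta~\cite{Sh}. Propriety $d<n$ implies propriety $d+1$. By Yang's product construction (see \cite{YNX}), matrices of propriety~$2$ exist for exactly the same orders as ordinary Hadamard matrices. For propriety~$n\ge 3$, the only evident restriction is that~$v$ be even. Whether this condition is sufficient is Question~12 in \cite[p.~419]{YNX}, and Questions~5 and~6 there concern the three-dimensional case; see also \cite[Chapter~5]{Ho}.

For a long time, the only known Hadamard cubes of order $v\equiv 2\pmod 4$ had $v=2\cdot 3^k$ and came from perfect binary arrays \cite[Section~3.2]{YNX}. Kr\v{c}adinac, Pav\v{c}evi\'{c}, and Tabak~\cite{KPT} constructed cubes of order $q+1$ for every odd prime power~$q$. Bahmanian and Suda~\cite{BS1} extended this to the orders of all conference matrices, and later exhibited a cube of order~$22$, which had been the smallest open case~\cite{BS2}. The general question is stated as open in \cite{BS1, GF}. We answer it for all orders and dimensions.

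\begin{theorem}\label{main}
Let $n\ge 3$ and $v\ge 2$. An $n$-dimensional Hadamard matrix of order~$v$ exists if and only if~$v$ is even.
\end{theorem}

Hadamard cubes are the model for the three-dimensional symmetric designs of~\cite{BKRS}. A \emph{$\C^3_3(v,k,\lambda)$-cube} is a $v\times v\times v$ array over $\{0,1\}$ with~$k$ ones in each layer, in which parallel layers have scalar product~$\lambda$. In~\cite{BKRS}, several families of such designs are derived from ordinary Hadamard matrices and symmetric designs. Part~(i) below gives a family that contains every eighth order. Part~(ii) describes how far the propriety in Theorem~\ref{main} can be lowered.

\begin{theorem}\label{main2}
\begin{enumerate}[label=\textup{(\roman*)}]
\item[]
\item A $\C^3_3(v,v^2/2,v^2/4)$-cube exists for every positive multiple~$v$ of~$8$.
\item Let $v\equiv 2\pmod 4$, $v\ge 6$, and $n\ge 3$. The smallest propriety~$d$ of an $n$-dimensional Hadamard matrix of order~$v$ satisfies
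\[ 2+\frac{n-1}{v^2}\le d\le n-\lfloor n/3\rfloor+1. \]
\end{enumerate}
\end{theorem}

Here is an outline of the paper. Section~\ref{sec2} proves the necessary conditions, reduces Theorem~\ref{main} to cubes of order $v\equiv 2\pmod 4$, and constructs cubes of order twice a prime power.

For the general case, we split the order as $v=2\cdot 9^e j+4c$ and border a cube of order $2\cdot 9^ej$ with $4c$ new layers in each direction. This requires additional layers that are orthogonal to the given cube. Translates of a difference set provide them, but only in groups whose size is divisible by~$9^e$, which would force $9^e\mid v$. In Section~\ref{sec3} we remove this restriction. We find a difference set whose projections in all three directions are multiples of $\pm1$ arrays, and the projections supply groups of every size $4\cdot 9^f$ with $0\le f\le e$.

Section~\ref{sec4} contains the bordering construction and the choice of parameters for each~$v$. The proof relies on no new computer search. The published results that it uses are listed in Theorem~\ref{known}. Section~\ref{sec5} poses some open problems.

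\section{Necessary conditions and small examples}\label{sec2}

\begin{proposition}\label{nec}
If there is an $n$-dimensional Hadamard matrix of order $v\ge 2$ and propriety~$d$, then~$v$ is even. If moreover $v\equiv 2\pmod 4$ and $v\ge 6$, then $n-1\le (d-2)v^2$.
\end{proposition}

\begin{proof}
Two orthogonal sign vectors have even length, so $v^{d-1}$ is even.

Now let $v\equiv 2\pmod 4$, $v\ge 6$, and index the matrix~$H$ by~$\Z_v^n$. For $a\neq b$, put $g_{ab}(x)=H(a,x)H(b,x)$, where $x\in\Z_v^{n-1}$. Summing $g_{ab}$ over any $d-1$ coordinates gives zero. Hence its Fourier transform is supported on vectors with at most $d-2$ zero coordinates. Let $g^{(k)}_{ab}$ be the average of~$g_{ab}$ over the $k$th coordinate. Averaging retains exactly the Fourier coefficients at vectors whose $k$th coordinate is zero. By Parseval's identity, the mean value of $\sum_{k=1}^{n-1}(g_{ab}^{(k)})^2$ is at most $d-2$.

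If two sign vectors of length~$v$ have the same product of entries, their scalar product is congruent to~$2$ modulo~$4$. Among any~$v$ sign vectors there are at least $v(v-2)/4$ such pairs. Therefore $\sum_{\{a,b\}}(g^{(k)}_{ab})^2\ge (v-2)/v$ at every point and for every~$k$. It follows that $(n-1)(v-2)/v\le (d-2)\binom v2$, which implies the bound.
\end{proof}

\begin{proposition}\label{red}
\begin{enumerate}[label=\textup{(\roman*)}]
\item[]
\item The Kronecker product of two Hadamard cubes is a Hadamard cube.
\item If there is a Hadamard cube of order~$v$, then for every $n\ge 3$ there is an $n$-dimensional Hadamard matrix of order~$v$ and propriety $d=n-\lfloor n/3\rfloor+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(i) holds because scalar products of layers multiply. Part~(ii) is a variant of \cite[Theorem~6.1.5]{YNX}. Index the cube~$C$ by~$\Z_v^3$, split the $n$ coordinates into three groups of size at least $\lfloor n/3\rfloor$, and evaluate~$C$ at the three group sums. A pair of parallel $(d-1)$-dimensional subarrays involves $d-1$ free coordinates and one coordinate in which the two differ. These $d$ coordinates meet all three groups. Choose a free coordinate in each of the two groups not containing the differing coordinate. Summing over these two coordinates already gives the scalar product of two parallel layers of~$C$, which is zero.
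\end{proof}

\begin{example}\label{ex2}\textup{
A sign array on $\F_2^3$ is a Hadamard cube if and only if, in each direction, exactly two of the four edges have opposite entries. Let $Q_0$ be equal to~$1$ on the cells $000,100,010,001$ and to $-1$ elsewhere. For cells $p,p'$ at Hamming distance at least~$2$, let $Q(p,p')$ be equal to~$1$ on $p$ and~$p'$, and to $-1$ elsewhere. All of these arrays are Hadamard cubes of order~$2$.
}\end{example}

\begin{example}\label{ex4}\textup{
Write the elements of $\F_2^2$ as $x=(x_+,x_-)$. Put $u_1=y_-+z_+$, $u_2=z_-+x_+$, $u_3=x_-+y_+$, and
\[ \Theta(x,y,z)=(-1)^{x_++y_++z_++u_1u_2+u_2u_3+u_3u_1}. \]
This array is invariant under cyclic shifts of $(x,y,z)$. Adding $(a,b)\neq(0,0)$ to~$x$ changes the exponent by $a(u_1+u_3)+b(u_1+u_2)$ plus a constant, which is a nonconstant affine function of $(y,z)$. Thus $\Theta$ is a Hadamard cube of order~$4$. Changing both $y_-$ and~$z_+$ reverses the sign of~$\Theta$.
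}\end{example}

The next construction uses a function that is constant on the punctured lines through the origin of an affine plane, as in the partial spread construction of difference sets~\cite{Di}. Its values are the cubes of Example~\ref{ex2}.

\begin{theorem}\label{twoq}
For every odd prime power $q\ge 5$, there is a Hadamard cube of order~$2q$.
\end{theorem}

\begin{proof}
Put
\begin{alignat*}{3}
Q_1&=Q(010,001), &\qquad Q_2&=Q(100,001), &\qquad Q_3&=Q(100,010),\\
Q_4&=Q(000,111), & Q_5&=-Q_3, & Q_6&=-Q(001,111),
\end{alignat*}
and $Q_i=(-1)^iQ_0$ for $7\le i\le q+1$. Then
\begin{equation}\label{sumQ}
Q_1+\dots+Q_{q+1}=Q_0-J.
\end{equation}
For $i=1,2,3$, the cube~$Q_i$ is obtained from~$Q_0$ by negating the edge through $000$ in direction~$i$.

Let $\ell_1,\dots,\ell_{q+1}$ be the lines through the origin of the plane $\F_q^3/\langle(1,1,1)\rangle$, where $\ell_1,\ell_2,\ell_3$ are spanned by the three unit vectors. Set $\Phi(0)=Q_0$, and $\Phi(p)=Q_i$ for $p\in\ell_i\setminus\{0\}$. Let~$H$ be the $q\times q\times q$ block array whose $(x,y,z)$-block is the value of~$\Phi$ at the class of $(x,y,z)$.

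We check the first direction; the argument in the other two is identical. Regard a cube of order~$2$ as the $2\times 4$ matrix whose rows are its two layers, so that $Q_iQ_i^\top=4I$. The scalar products between the layers of~$H$ in block positions $x$ and~$x'$ are the entries of
\[ \Omega=\sum_p \Phi(p)\Phi(p+u)^\top, \qquad u=(x'-x,0,0)\in\ell_1. \]
For $u=0$ we get $\Omega=4q^2I$. Let $u\ne 0$. The points $p\in\ell_1$ contribute $4(q-2)I+Q_0Q_1^\top+Q_1Q_0^\top$. For each ordered pair of distinct $i,i'\ge 2$, there is exactly one~$p$ with $p\in\ell_i$ and $p+u\in\ell_{i'}$, and this accounts for all $p\notin\ell_1$. These points contribute $\Sigma\Sigma^\top-4qI$, where $\Sigma=Q_2+\dots+Q_{q+1}$. Hence
\[ \Omega=\Sigma\Sigma^\top-(Q_0-Q_1)(Q_0-Q_1)^\top. \]
Both rows of $Q_0-Q_1$ are $(2,0,0,0)$. By~\eqref{sumQ}, both rows of $\Sigma=Q_0-Q_1-J$ are $(1,-1,-1,-1)$. Therefore $\Omega=0$.
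\end{proof}

\section{Difference sets}\label{sec3}

Let $\Gamma$ be a finite abelian group. We call a function $\varphi:\F_2^2\times\Gamma\to\{1,-1\}$ \emph{flat} if $\sum_g\varphi(g)\chi(g)=\pm2\sqrt{|\Gamma|}$ for every character~$\chi$ of $\F_2^2\times\Gamma$. In other words, $\varphi^{-1}(-1)$ is a reversible Hadamard difference set. By Parseval's identity, the translates of a flat function by distinct group elements are orthogonal.

For functions $\varphi$ on $\F_2^2\times\Gamma$ and $\psi$ on $\F_2^2\times\Gamma'$, define a function on $\F_2^2\times\Gamma\times\Gamma'$ by
\[ (\varphi\star\psi)(\alpha,\beta,s,t)=\frac12\sum_{\gamma,\delta\in\F_2}(-1)^{\gamma\delta}\varphi(\alpha,\gamma,s)\,\psi(\beta,\delta,t). \]
This is Turyn's composition~\cite{Tu84}. We include a proof of its main property in our notation.

\begin{lemma}\label{turyn}
If $\varphi$ and $\psi$ take values in $\{1,-1\}$, then so does $\varphi\star\psi$. If both are flat, then $\varphi\star\psi$ is flat.
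\end{lemma}

\begin{proof}
The four summands are signs with product~$-1$, so their sum is~$\pm2$. Now fix characters $\chi$ of $\F_2\times\Gamma$ and $\chi'$ of $\F_2\times\Gamma'$, and put
\[ p_\gamma=\sum_{\alpha,s}\varphi(\alpha,\gamma,s)\chi(\alpha,s),\qquad p'_\delta=\sum_{\beta,t}\psi(\beta,\delta,t)\chi'(\beta,t). \]
Each of $p_0+p_1$ and $p_0-p_1$ is $\pm2\sqrt{|\Gamma|}$. Thus one of $p_0,p_1$ is zero and the other is $\pm2\sqrt{|\Gamma|}$, and similarly for $p_0',p_1'$. The corresponding character sum of $\varphi\star\psi$ is $\frac12\sum(-1)^{\gamma\delta}p_\gamma p'_\delta=\pm2\sqrt{|\Gamma||\Gamma'|}$.
\end{proof}

For the rest of the section, fix $e\ge1$ and let
\[ w=9^e,\qquad G=(\F_3^2)^e,\qquad Y=\F_2\times G,\qquad \iota=(1,0)\in Y. \]
We regard~$G$ as a subgroup of~$Y$. For $0\le f\le e$, let $G_f\le G$ consist of the elements whose last~$f$ components are zero. It has index~$9^f$ in~$G$. Properties (i) and~(ii) below are those of the known cubes from perfect binary arrays. The property that we add is~(iii).

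\begin{proposition}\label{cubeE}
There is an array $E:Y^3\to\{1,-1\}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E(x+g,y+g,z+g)=E(x,y,z)$ for all $g\in Y$.
\item The $4w^2$ translates of any one layer of~$E$ are mutually orthogonal.
\item If any two coordinates are fixed and the third runs through a coset of~$G_f$ in~$Y$, then the entries of~$E$ sum to $\pm3^{e-f}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the four lines through the origin of~$\F_3^2$ by~$\F_2^2$. Let $\lambda_{\alpha\gamma}:\F_3^2\to\{1,-1\}$ be equal to~$-1$ exactly on the line with index $(\alpha,\gamma)$. We take two differently labeled copies of Turyn's difference set of order~$36$:
\[ \varphi(\alpha,\gamma,s)=(-1)^{(\alpha+1)\gamma}\lambda_{\alpha\gamma}(s),\qquad \psi(\beta,\delta,t)=(-1)^{(\beta+1)\delta}\lambda_{\delta\beta}(t). \]
Both are flat. Indeed, at a nontrivial character of~$\F_3^2$, one of the four functions $\lambda_{\alpha\gamma}$ has character sum~$-6$, and the others have character sum~$0$. At the trivial character all four have sum~$3$, and every character sum of $(-1)^{(\alpha+1)\gamma}$ is~$\pm2$. Hence $D_1=\varphi\star\psi$ is flat. Collecting the signs, we find
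\begin{equation}\label{D1}
D_1(\alpha,\beta,s,t)=\frac{\varepsilon}{2}\sum_{\gamma,\delta}(-1)^{[(\gamma,\delta)=(\beta,\alpha)]}\lambda_{\alpha\gamma}(s)\lambda_{\delta\beta}(t),\qquad \varepsilon=(-1)^{(\alpha+1)(\beta+1)}.
\end{equation}
Fix $\alpha$ and~$\beta$. Summing~\eqref{D1} over~$s$ gives $3\varepsilon\lambda_{\alpha+1,\beta}(t)$, and summing over~$t$ gives $3\varepsilon\lambda_{\alpha,\beta+1}(s)$. The convolution $\sum_{s+t=u}\lambda_{\alpha\gamma}(s)\lambda_{\delta\beta}(t)$ equals~$1$ if the two lines are distinct, and $3-6\lambda_{\alpha\beta}(u)$ if they coincide. They coincide exactly in the term that carries the minus sign. So summing~\eqref{D1} over $s+t=u$ gives $3\varepsilon\lambda_{\alpha\beta}(u)$. All three kinds of sums are therefore~$\pm3$.

Put $D_e=D_{e-1}\star D_1$. By Lemma~\ref{turyn}, this is a flat function of $(\alpha,\beta,s,t)\in\F_2^2\times G\times G$. We view it as a function $D$ of the pair $\big((\alpha,s),(\beta,t)\big)\in Y^2$. Consider the sums of~$D$ over the cosets of one of the three subgroups
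\[ \{(g,0)\mid g\in G_f\},\qquad \{(-g,g)\mid g\in G_f\},\qquad \{(0,g)\mid g\in G_f\}. \]
Since $\star$ is bilinear, they are computed by replacing each of the first $e-f$ factors~$D_1$ by the corresponding sum, which is $3$ times a $\pm1$-valued function. By the first assertion of Lemma~\ref{turyn}, these sums are $\pm3^{e-f}$.

Finally, let $E(x,y,z)=D(x-y,y-z)$. Property~(i) is clear, and (iii) has just been proved. Each layer of~$E$ is the composition of~$D$ with an affine bijection of~$Y^2$, which gives~(ii).
\end{proof}

The three properties are preserved by cyclic shifts of the coordinates. We index the layers in the first, second, and third direction by $(y,z)$, $(z,x)$, and $(x,y)$, respectively. The following notation is introduced for the first direction, and is carried over to the other two by cyclic shifts. Let
\[ P_{g,h}(y,z)=E(0,y+g,z+h),\qquad g,h\in Y. \]
These matrices are mutually orthogonal. For $t\in G$, let $U_t$ be the real span of all $P_{g,h}$ with $g-h\in\{t,t+\iota\}$. The $w$ spaces~$U_t$ are mutually orthogonal. We will use some of them for cubes, and others for additional layers. Fix a subgroup $S\le G$ of order~$3$.

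\begin{lemma}\label{cubes}
Let $G'\subseteq G$ be a union of $m$ cosets of~$S$. There are Hadamard cubes $E_1,\dots,E_{5m}$ on~$Y^3$ such that, in each direction, all their layers are mutually orthogonal and lie in $\sum_{t\in G'}U_t$.
\end{lemma}

\begin{proof}
Let $(\delta_1,\delta_2,\delta_3)\in Y^3$ have sum zero. By Proposition~\ref{cubeE}~(i), the layers of $E(x,y-\delta_3,z+\delta_2)$ in direction~$i$ are exactly the matrices $P_{g,h}$ of that direction with $g-h=\delta_i$. So we need $5m$ triples with entries in $\F_2\times G'$ and sum zero, any two of which differ in all three positions. Identify $\F_2\times S$ with~$\Z_6$, and take
\[ (0,0,0),\quad (1,1,4),\quad (2,2,2),\quad (3,4,5),\quad (4,5,3). \]
Add $(t,t,t)$ to these five triples, for one representative~$t$ of each coset in~$G'$. The sums remain zero, because $3t=0$.
\end{proof}

For a matrix~$F$ on $Y^2$ and $a,b\in\F_2$, we write $F^{ab}(y,z)=F(y+a\iota,z+b\iota)$.

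\begin{lemma}\label{levels}
Fix a direction and $0\le f\le e$. There are matrices $F_r:Y^2\to\{1,-1\}$, $1\le r\le 9^f$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $4\cdot9^f$ matrices $F_r^{ab}$ lie in~$U_0$ and are mutually orthogonal.
\item For all $g,h,y\in Y$,
\[ \sum_{r,a,b}\ \sum_{z\in Y}F_r^{ab}(y,z)\,F_r^{ab}(y+g,z+h)=8w\cdot9^f\,[g=h\in G_f]. \]
The same formula holds if $z$ is fixed and the inner sum is over~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P_{g,g}(y,z)=E(-g,y,z)$, Proposition~\ref{cubeE}~(iii) shows that the matrix
\[ F=3^{f-e}\sum_{g\in G_f}P_{g,g} \]
has entries~$\pm1$. Its translate by $(g,h)$ equals~$F$ if $g=h\in G_f$. Otherwise the translate is a combination of other matrices $P_{g',h'}$, and so it is orthogonal to~$F$. Let $F_r$ be the translate of~$F$ by $(g_r,g_r)$, where $g_r$ runs through representatives of $G/G_f$. This gives~(i).

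In~(ii), the summation over~$b$ contributes a factor~$2$. The sum over the representatives~$g_r$ equals $|G_f|^{-1}$ times the same sum over all $g'\in G$. As $g'$, $a$, and~$z$ vary, the point $(y+a\iota+g',z+g')$ runs once through~$Y^2$. Hence the left-hand side is $2|G_f|^{-1}$ times the scalar product of~$F$ with its translate by $(g,h)$, and this scalar product is $4w^2[g=h\in G_f]$. The second formula is proved in the same way.
\end{proof}

\section{Infinite families of Hadamard cubes}\label{sec4}

We need the following published results. A \emph{Golay pair} is a pair of $\pm1$ sequences of equal length whose aperiodic autocorrelations sum to zero at every nonzero shift. \emph{T-sequences} are four sequences over $\{0,1,-1\}$ with the same autocorrelation property, exactly one of which is nonzero in each position.

\begin{theorem}\label{known}
\begin{enumerate}[label=\textup{(\roman*)}]
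\item[]
\item \textup{\cite[Theorem~2.3]{KPT}} There is a Hadamard cube of order $q+1$ for every odd prime power~$q$.
\item \textup{\cite{KT}, see also \cite{EKLO}.} There is an ordinary Hadamard matrix of order~$4m$ for $1\le m\le166$.
\item \textup{\cite[Theorem~9]{Cr}} For every odd $m\ge3$, there is an ordinary Hadamard matrix of order $2^tm$, where $t=4\lceil\frac16\log_2\frac{m-1}2\rceil+2$. Hence, by doubling, there is one of order $2^{4s+2}m$ for all integers $s\ge 0$ and $1\le m\le2\cdot64^s$.
\item \textup{\cite{Go}} There are Golay pairs of lengths $2^a$ and $10\cdot2^a$ for all $a\ge0$.
\item \textup{\cite[Corollary~2.2]{Dj}} There are T-sequences of every length $j\le 57$.
\end{enumerate}
\end{theorem}

\subsection{A bordering construction}

Let $B$ be a finite set with a fixed-point-free involution, written $x\mapsto x+\iota$. For a matrix~$V$ on~$B^2$, we again write $V^{ab}(y,z)=V(y+a\iota,z+b\iota)$.

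\begin{definition}\label{extdef}
A Hadamard cube~$C$ on~$B^3$ is \emph{$c$-extendable} if, for each of the three directions, there are matrices $V_1,\dots,V_c:B^2\to\{1,-1\}$ such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item the $4c$ matrices $V_k^{ab}$ are orthogonal to each other and to all layers of~$C$ in that direction;
\item the matrices $\sum_{k,a,b}V_k^{ab}(V_k^{ab})^\top$ and $\sum_{k,a,b}(V_k^{ab})^\top V_k^{ab}$ are diagonal.
\end{enumerate}
\end{definition}

\begin{theorem}\label{border}
Suppose that there are a $c$-extendable Hadamard cube of order $R\le8c^2$, a Hadamard cube of order~$c$, and an ordinary Hadamard matrix of order~$2c$. Then there is a Hadamard cube of order $R+4c$.
\end{theorem}

\begin{proof}
Let $C$ be the extendable cube. We may take $B=\F_2\times\{1,\dots,R/2\}$, with $\iota$ changing the first component. Let $M=\F_2^2\times\{1,\dots,c\}$, with elements $x=(x_+,x_-,\dot x)$. We write $x^+$ and~$x^-$ for the elements obtained from~$x$ by changing $x_+$ and~$x_-$, respectively. The new cube will be indexed by the disjoint union $M\cup B$. Besides~$C$, it has three ingredients.

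First, let $A$ be the Kronecker product of the cube~$\Theta$ of Example~\ref{ex4} with the cube of order~$c$. It is a Hadamard cube on~$M^3$, and
\begin{equation}\label{Aodd}
A(x,y^-,z^+)=A(x^+,y,z^-)=A(x^-,y^+,z)=-A(x,y,z).
\end{equation}

Second, for $x\in M$ let $V^{(i)}_x=V_{\dot x}^{x_+x_-}$, using the matrices of Definition~\ref{extdef} for direction~$i$. Then
\begin{equation}\label{Veven}
V^{(i)}_{x^+}(y+\iota,z)=V^{(i)}_{x^-}(y,z+\iota)=V^{(i)}_x(y,z).
\end{equation}

Third, let $K$ be a Hadamard matrix with rows and columns indexed by $\F_2\times\{1,\dots,c\}$. The $4c^2$ matrices $(y,z)\mapsto K(p,y)K(y,z)K(p',z)$ are Hadamard and mutually orthogonal. Choose $R/2$ of them, say $K_1,\dots,K_{R/2}$. For $x=(\epsilon,k)\in B$ and $y,z\in M$, put
\[ W_x(y,z)=(-1)^{\epsilon+y_+u}\,K_k\big((y_++u,\dot y),(z_-,\dot z)\big),\qquad\text{where } u=\epsilon+y_-+z_+. \]
Directly from the definition,
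\begin{equation}\label{Wsym}
W_x(y^-,z^+)=W_x(y,z),\qquad W_{x+\iota}(y^-,z)=W_{x+\iota}(y,z^+)=-W_x(y,z).
\end{equation}
Each $W_x$ is a Hadamard matrix. Indeed, for fixed~$z_+$, two distinct rows $y,y'$ of~$W_x$ are, up to sign, distinct rows of~$K_k$, unless $y'=(y_++1,y_-+1,\dot y)$. In that case the product of their entries is $(-1)^{y_++u+1}$, and the two values of~$z_+$ cancel.

The matrices $W_x$ are also mutually orthogonal. Let $x=(\epsilon,k)$ and $x'=(\epsilon',k')$. If $\epsilon=\epsilon'$, then $\langle W_x,W_{x'}\rangle=4\langle K_k,K_{k'}\rangle$. If $\epsilon\ne\epsilon'$, then changing both $y_+$ and~$y_-$ preserves $y_++u$ and reverses the sign of $W_x(y,z)W_{x'}(y,z)$.

Now define $H(x,y,z)$ by the second and third columns of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c}
(y,z)\in & x\in M & x\in B & \text{involution}\\ \hline
M\times M & A(x,y,z) & W_x(y,z) & (y,z)\mapsto(y^-,z^+)\\
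M\times B & W_z(x,y) & V^{(2)}_y(z,x) & (y,z)\mapsto(y^+,z+\iota)\\
B\times M & W_y(z,x) & V^{(3)}_z(x,y) & (y,z)\mapsto(y+\iota,z^-)\\
B\times B & V^{(1)}_x(y,z) & C(x,y,z) &
\end{array}
\]
The definition keeps its form under cyclic shifts of $(x,y,z)$, so it suffices to check the first direction. We claim that two layers $x\neq x'$ are orthogonal on each of the four parts separately. On $B\times B$, this follows from (E1) and the Hadamard property of~$C$. Consider the other three parts.

If $x,x'\in M$, the claim holds because $A$ is a Hadamard cube and all $W_z$, $W_y$ are Hadamard matrices. If $x,x'\in B$, it follows from $\langle W_x,W_{x'}\rangle=0$ and (E2). Finally, let $x\in M$ and $x'\in B$. By \eqref{Aodd}, \eqref{Veven}, and~\eqref{Wsym}, the involution in the last column negates layer~$x$ and preserves layer~$x'$. Hence their scalar product on that part is zero.
\end{proof}

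\subsection{Constructions using T-sequences}

We now substitute the arrays of Section~\ref{sec3} into complementary sequences, in the spirit of Cooper and Wallis~\cite{CW} and Turyn~\cite{Tu74}.

A \emph{word of width~$N$} is a function from a finite set to $\{\pm\ee_1,\dots,\pm\ee_N\}$, where $\ee_1,\dots,\ee_N$ are orthonormal vectors. The scalar product of two words on the same set is the sum of their entrywise scalar products. A \emph{T-word of length~$j$} is a word on~$\Z_j$ whose $j$ translates are mutually orthogonal. By Theorem~\ref{known}~(v), there are T-words of width~$4$ and every length $j\le57$.

\begin{lemma}\label{words}
There are T-words of width~$3$ and lengths $3$, $5$, $9$, and $11$. For odd~$j$ and an integer $s\ge 0$, there is a T-word of length~$j$ and width $4s+1$ if $j<2\cdot16^s$, and one of width $4s+3$ if $j<6\cdot16^s$.
\end{lemma}

\begin{proof}
A Golay pair $(A,A')$ gives the word $\frac12(A+A')\ee_1+\frac12(A-A')\ee_2$, whose aperiodic autocorrelations vanish. Concatenate $k$ such words and one further entry, using new basis vectors for each piece. The result is a T-word of width $2k+1$. The Golay lengths $2,4,8,10$ give the first assertion.

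Every even number from $2$ to~$30$ is a sum of at most two of the numbers $2,4,8,10,16,20$. Write $(j-1)/2$ in base~$16$. Then each digit contributes at most two Golay lengths to $j-1$, and a leading digit $1$ or~$2$ contributes only one. This proves the second assertion.
\end{proof}

A \emph{pattern of order~$j$} is a word of width~$3$ on~$\Z_j^2$ that depends on at most one of the two coordinates. Let $\nu(j)$ be the largest number of mutually orthogonal patterns of order~$j$.

\begin{lemma}\label{patterns}
We have $\nu(j)\ge3$ for all~$j$, and $\nu(j)\ge9$ for all odd $j\ge9$. Moreover, $\nu(5)\ge10$, $\nu(7)\ge8$, and $\nu(11)\ge11$.
\end{lemma}

\begin{proof}
Call the basis vectors $\va,\vb,\vc$. Orthogonal words on~$\Z_j$ give orthogonal patterns that depend on the first coordinate. The constant words show that $\nu(j)\ge3$, and the translates of T-words show that $\nu(9)\ge9$ and $\nu(11)\ge11$. Multiplying $\va,\vb,\vc$ by the rows of a Hadamard matrix of order~$4$ gives twelve orthogonal words of length~$4$. Appending nine of them repeatedly to nine orthogonal words of length $9$ or~$11$ covers all odd $j\ge9$.

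If one pattern is given by a word in the first coordinate and another by a word in the second, their scalar product is the scalar product of the entry sums of the two words. For $j=5$, use the five translates of $(\va,\va,\vb,-\vb,\vc)$ in the first coordinate, and the five translates of $(\vc,\vc,\vb,-\vb,-\va)$ in the second. Both are T-words, and their sums $2\va+\vc$ and $2\vc-\va$ are orthogonal.

For $j=7$, extend the five translates of $(\va,\va,\vb,-\vb,\vc)$ by $(\va,\va)$, $(\va,-\va)$, $(\vb,-\vb)$, $(\vc,\vc)$, and $(\vc,-\vc)$, respectively, and use these words in the first coordinate. Their sums are orthogonal to~$\vb$. In the second coordinate, use three consecutive translates of $(\vb,\vb,\va,\vb,-\va,\vc,-\vc)$. This word has sum~$3\vb$ and is orthogonal to its translates by $1$ and~$2$.
\end{proof}

\begin{theorem}\label{ext}
Let $w=9^e$ with $e\ge 1$, let $\kappa\ge1$ be a power of~$2$, and let $i,j,L,N$ be positive integers. Suppose that:
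\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a T-word of length~$j$ and width $N\le2\kappa$;
\item $\kappa L+\lceil N/5\rceil\le w/3$;
\item $i$ is a sum of at most $L\nu(j)$ terms from $\{1,9,\dots,9^e\}$.
\end{enumerate}
Then there is a $\kappa i$-extendable Hadamard cube of order $2jw$.
\end{theorem}

\begin{proof}
Let $B=\Z_j\times Y$, with $\iota$ acting on the second component, and let~$T$ be the T-word. The subgroup~$S$ has $w/3$ cosets in~$G$. By~(b), we can choose a union~$G'$ of $\lceil N/5\rceil$ cosets, and representatives $t_{\ell k}$, $1\le\ell\le L$, $1\le k\le\kappa$, of $\kappa L$ further cosets. Take cubes $E_1,\dots,E_N$ from Lemma~\ref{cubes} and put
\[ C\big((\xi,x),(\eta,y),(\zeta,z)\big)=\varepsilon E_u(x,y,z),\qquad\text{where } T(\xi+\eta+\zeta)=\varepsilon\ee_u. \]
The layers $(\xi,x)$ and $(\xi',x')$ have scalar product
\[ 4w^2[x=x']\sum_{\eta,\zeta}\big\langle T(\xi+\eta+\zeta),T(\xi'+\eta+\zeta)\big\rangle=4w^2j^2[x=x'][\xi=\xi'], \]
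and likewise in the other directions. Thus $C$ is a Hadamard cube. Every layer of~$C$ is a $j\times j$ block matrix with blocks in $\sum_{t\in G'}U_t$. From now on we fix a direction, and construct the matrices required by Definition~\ref{extdef}.

Multiplying $\ee_1$ and $\ee_2$ by the rows of a Hadamard matrix of order~$\kappa$ gives mutually orthogonal words $\omega_1,\dots,\omega_{2\kappa}$ of width~$2$ on $\{1,\dots,\kappa\}$. If $T(\eta+\zeta)=\varepsilon\ee_u$, define a sign $\varepsilon_k(\eta,\zeta)$ and a bit $p_k(\eta,\zeta)\in\{0,1\}$ by $\varepsilon\omega_u(k)=\varepsilon_k(\eta,\zeta)\,\ee_{1+p_k(\eta,\zeta)}$. Since $T$ is a T-word,
\begin{equation}\label{compl}
\sum_{k,\zeta}\varepsilon_k(\eta,\zeta)\varepsilon_k(\eta',\zeta)\,[p_k(\eta,\zeta)=p_k(\eta',\zeta)]=0\qquad\text{for }\eta\ne\eta'.
\end{equation}
The same identity holds with the two arguments interchanged.

Fix $\nu(j)$ mutually orthogonal patterns, and index their three basis vectors by the elements of~$S$. A pattern~$\theta$ is then given by a sign $\sigma(\eta,\zeta)$ and an element $s(\eta,\zeta)\in S$. By~(c), we can assign distinct pairs $(\ell,\theta)$, $1\le\ell\le L$, to the terms of the sum representing~$i$. Consider a term~$9^f$ with pair $(\ell,\theta)$, and the matrices $F_r$ of Lemma~\ref{levels} for this~$f$. For $1\le k\le\kappa$ and $1\le r\le9^f$, define
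\begin{equation}\label{defV}
V\big((\eta,y),(\zeta,z)\big)=\sigma\,\varepsilon_k\,F_r(y+t_{\ell k}+s+p_k\iota,\ z+p_k\iota),
\end{equation}
where $\sigma,s,\varepsilon_k,p_k$ are evaluated at $(\eta,\zeta)$. Altogether this gives $\kappa i$ matrices. The matrix $V^{ab}$ is obtained by replacing $F_r$ with~$F_r^{ab}$ in~\eqref{defV}.

We first verify (E1). The $(\eta,\zeta)$-block of $V^{ab}$ lies in $U_{t_{\ell k}+s(\eta,\zeta)}$. Hence $V^{ab}$ is orthogonal to the layers of~$C$, and to all matrices with a different pair $(\ell,k)$. Now take two of the matrices with the same pair $(\ell,k)$, built from patterns $\theta,\theta'$ and matrices $F_r^{ab}$, $(F'_{r'})^{a'b'}$. Corresponding blocks are orthogonal if $s\ne s'$. If $s=s'$, they are shifted by the same amount. So the scalar product of the two matrices is
\[ \langle\theta,\theta'\rangle\cdot\big\langle F_r^{ab},(F'_{r'})^{a'b'}\big\rangle. \]
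The first factor vanishes if $\theta\ne\theta'$. If $\theta=\theta'$, both matrices belong to the same term, and the second factor vanishes for $(r,a,b)\ne(r',a',b')$ by Lemma~\ref{levels}~(i).

We verify (E2) for each term separately. Add up the scalar products of rows $(\eta,y)$ and $(\eta',y')$ over all $k,r,a,b$. By Lemma~\ref{levels}~(ii) and $\iota\notin G$, the result is
\[ 8w\cdot9^f\sum_{k,\zeta}\sigma\sigma'\,[y+s=y'+s']\cdot\varepsilon_k\varepsilon_k'\,[p_k=p_k'], \]
where $\sigma',s',\varepsilon'_k,p'_k$ are evaluated at $(\eta',\zeta)$. As $\theta$ depends on at most one coordinate, $\sigma\sigma'$ and $s'-s$ do not depend on~$\zeta$. By~\eqref{compl}, the sum vanishes for $\eta\neq\eta'$. For $\eta=\eta'$ we have $s=s'$, and it vanishes unless $y=y'$.

For columns $(\zeta,z)$ and $(\zeta',z')$, the corresponding total is
\[ 8w\cdot9^f\sum_{k,\eta}\sigma\sigma'\,[z'-z=s'-s\in G_f]\cdot\varepsilon_k\varepsilon_k'\,[p_k=p_k'], \]
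where now $\sigma',s',\varepsilon'_k,p'_k$ are evaluated at $(\eta,\zeta')$. Here $\sigma\sigma'$ and $s'-s$ do not depend on~$\eta$. In the same way, the sum vanishes unless $\zeta=\zeta'$ and $z=z'$.
\end{proof}

Theorems~\ref{border} and~\ref{ext} combine as follows.

\begin{corollary}\label{rec}
Assume conditions \textup{(a)--(c)} of Theorem~\ref{ext}, and put $c=\kappa i$. Suppose also that:
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item $jw\le4c^2$;
\item there is an ordinary Hadamard matrix of order~$2c$.
\end{enumerate}
If there is a Hadamard cube of order~$c$, then there is one of order $2jw+4c$.
\end{corollary}

\subsection{Cubes of all even orders}

\begin{theorem}\label{allcubes}
There is a Hadamard cube of every even order~$v$.
\end{theorem}

\begin{proof}
We use induction on~$v$. Example~\ref{ex2} covers $v=2$. If $4\mid v$, apply Proposition~\ref{red}~(i) to cubes of orders $2$ and~$v/2$. So let $v\equiv2\pmod4$ and $v\ge6$. We apply Corollary~\ref{rec} with $v=2jw+4c$. The number $c<v$ will always be even, so the cube of order~$c$ exists by induction. Note that if $4c<v$ and $4c\equiv v\pmod w$, then $j=(v-4c)/(2w)$ is an odd positive integer.

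\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccccc}
\hline
$v=2jw+4\kappa i$ & $w$ & $j$ & $N$ & $\kappa$ & $L$ & $i$\\
\hline
$66,\ 130$ & $9$ & $1$ & $1$ & $1$ & $2$ & $12,\ 28$\\
$70,\ 78$ & $9$ & $3$ & $3$ & $2$ & $1$ & $2,\ 3$\\
$154$ & $9$ & $5$ & $3$ & $2$ & $1$ & $8$\\
$190$ & $9$ & $7$ & $4$ & $2$ & $1$ & $8$\\
$222\le v\le510$, \ $v\equiv6\pmod8$ & $9$ & $11$ & $3$ & $2$ & $1$ & $3,\dots,39$\\
\hline
$186\le v\le1490$, \ $v\equiv2\pmod8$ & $81$ & $1$ & $1$ & $2$ & $6$ & $3,\dots,166$\\
$518\le v\le1814$, \ $v\equiv6\pmod8$ & $81$ & $3$ & $3$ & $2$ & $6$ & $4,\dots,166$\\
$1490\le v\le10^4$ & $81$ & $1\le j\le57$ & $4$ & $2$ & $6$ & $86,\dots,166$\\
$10^4\le v\le3.5\cdot10^6$ & $81$ & $9\le j<6\cdot16^3$ & $15$ & $8$ & $2$ & $86,\dots,166$\\
\hline
\end{tabular}
\vskip 3mm
\caption{Parameters for Corollary~\ref{rec}.}\label{tab1}
\end{table}

\emph{Case 1: $v\le3.5\cdot10^6$.} We use Table~\ref{tab1}. In its last two rows, $i$ is the unique integer in the given range with $4\kappa i\equiv v\pmod{81}$, and this determines~$j$. Condition~(a) holds by Lemma~\ref{words} and Theorem~\ref{known}~(v), and (b) is read off from the table. For~(c), we use Lemma~\ref{patterns}. The numbers $12$ and $28$ are sums of four terms from $\{1,9\}$, and every $i\le39$ is a sum of at most $11$ such terms. Every $i\le166$ is a sum of at most $17$ terms from $\{1,9,81\}$. In the last row, (d) holds because $jw\le1.75\cdot10^6<4\cdot688^2$. In the other rows, it is checked by taking the largest~$j$ and the smallest~$i$. Condition~(e) follows from Theorem~\ref{known}~(ii) and doubling.

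The orders not covered by the table are among $v\le182$ and $v=198,206,214$. For these, either $v/2\ge5$ is a prime power and Theorem~\ref{twoq} applies, or
\[ v\in\{6,\,30,\,42,\,90,\,102,\,110,\,114,\,126,\,138,\,150,\,170,\,174,\,182,\,198\}. \]
In the latter case $v-1$ is a prime power, and Theorem~\ref{known}~(i) applies.

\emph{Case 2: $3.5\cdot10^6<v\le5\cdot10^8$.} Take $w=729$, $\kappa=16$, $L=10$, and $N=21$. Let $c=512m$, where $729<m\le1458$ is chosen so that $4c\equiv v\pmod{729}$. Then $4c<3\cdot10^6$, so $9\le j<2\cdot16^5$, and Lemma~\ref{words} gives~(a). Condition~(b) reads $165\le243$. The number $i=32m\le64\cdot729$ is a sum of at most $64+3\cdot8\le 9L$ terms from $\{1,9,81,729\}$, which gives~(c). Condition~(d) holds because $4c^2>v$, and (e) is Theorem~\ref{known}~(iii) with $s=2$.

\emph{Case 3: $v>5\cdot10^8$.} Choose $w=9^e$ with $11w^2\le v<891w^2$. Then $e\ge4$. Choose powers of two $2^t$ and~$\kappa$ with
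\[ 5w/8<2^t\le5w/4,\qquad 2e+5\le\kappa<4e+10. \]
Then $\kappa$ divides~$2^t$. Let $c=2^tm$, where $w<m\le2w$ is chosen so that $4c\equiv v\pmod w$. We have $5w^2/8<c\le5w^2/2$, and therefore
\[ 9\le w/2\le j<446w<2\cdot16^{e+2}. \]
By Lemma~\ref{words}, condition~(a) holds with $N=4e+9$. Put $L=e+\lceil5w/(18\kappa)\rceil$. Then
\[ \kappa L+\lceil N/5\rceil\le\frac{5w}{18}+(4e+10)(e+2)\le\frac w3, \]
because $18(4e+10)(e+2)\le9^e$ for $e\ge4$. This is~(b). By its expansion in base~$9$, the number $i=c/\kappa$ is a sum of at most $8e+i/w\le8e+5w/(2\kappa)\le9L$ terms from $\{1,9,\dots,9^e\}$. This gives~(c). Condition~(d) follows from $jw<446w^2<w^4<4c^2$.

For~(e), let $s$ be the least integer with $w\le64^s$, so that $m\le2\cdot64^s$. By Theorem~\ref{known}~(iii), it is enough to have $2^t\ge2\cdot16^s$. Since $2^t$ is the largest power of two not exceeding $5w/4$, this amounts to $2\cdot16^s\le5w/4$. For $e=4$ we have $s=3$, and $8192<5\cdot6561/4$. For $e\ge5$ we have $2\cdot16^s<32w^{2/3}<w$.
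\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
Proposition~\ref{nec} gives the necessity in Theorem~\ref{main} and the lower bound in Theorem~\ref{main2}~(ii). Theorem~\ref{allcubes} and Proposition~\ref{red}~(ii) give the sufficiency and the upper bound.

Now let $8\mid v$, and let $H$ be the Kronecker product of~$\Theta$ with a Hadamard cube of order~$v/4$. By Example~\ref{ex4}, every layer of~$H$ has sum zero. Since parallel layers are also orthogonal, each of the four pairs of signs occurs $v^2/4$ times in two parallel layers. Hence $(J-H)/2$ is a $\C^3_3(v,v^2/2,v^2/4)$-cube; cf.\ \cite[Lemma~4.4]{BKRS}.
\end{proof}

\section{Concluding remarks and research directions}\label{sec5}

Theorem~\ref{main} settles the existence problem for the weakest propriety $d=n$, whereas the strongest propriety $d=2$ is equivalent to the Hadamard conjecture. Theorem~\ref{main2}~(ii) leaves a gap in the intermediate range. For propriety~$3$ and orders $v\equiv2\pmod4$, $v\ge 6$, Proposition~\ref{nec} bounds the dimension by $v^2+1$, while our construction reaches only dimension~$3$.

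\begin{problem}
For $v\equiv2\pmod4$, $v\ge 6$, estimate the largest dimension of a Hadamard matrix of order~$v$ and propriety~$3$. In particular, does a four-dimensional Hadamard matrix of propriety~$3$ exist for every even order?
\end{problem}

A Hadamard cube~$H$ gives a three-dimensional symmetric design $(J-H)/2$ exactly when all its layers have the same sum. The construction of Theorem~\ref{border} does not control these sums. Constant layer sum~$v$ corresponds to the parameters that are obtained from Hadamard difference sets in \cite[Section~3]{BKRS}, where~$v$ is a square.

\begin{problem}
Is there a $\C^3_3\big(v,\,v(v-1)/2,\,v(v-2)/4\big)$-cube for every even~$v$?
\end{problem}

Finally, the cube produced by Theorem~\ref{border} contains the initial cube as a subcube, but the construction requires the initial cube to be extendable. The next question is a companion to the embedding problems in \cite[Section~5]{BKRS}.

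\begin{problem}
Given a Hadamard cube~$C$, determine the orders of the Hadamard cubes that contain~$C$ as a subcube.
\end{problem}

\end{document}
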